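# Effective Complexity and its Rise and Fall in Closed Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed system is expected to pass from a simple state through complex states to a simple equilibrium, while its entropy only increases. We prove this for the effective complexity of Gell-Mann and Lloyd, constrained to local ensembles. These include all Gibbs ensembles of bounded degree and the outputs of all shallow circuits. In the coffee automaton on an $L\times L$ grid, effective complexity starts at $O(\log L)$, grows in proportion to the entropy until it reaches $L^{2-o(1)}$, and then returns to $O(\log L)$. We locate the collapse up to logarithmic factors. We also prove a rise and fall for a general class of reversible lattice gases. For circuits, the effect is present at depth $o(\log L)$ and absent at depth $O(\log^2L)$. It is caused by the conservation of particle number.

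## I. Introduction and Main Results

Can a physical system become effectively complex? Gell-Mann and Lloyd [1], [2] introduced effective complexity to measure the regularities of natural objects. Ay, Müller and Szkoła [3] made the notion precise and showed that effectively complex strings exist and have enormous logical depth. They closed by asking whether it is useful for natural systems, and suggested statistical mechanics, with constraints given by observables, as the place to look.

Without constraints the answer is discouraging. The connection with depth is by now well understood [4], [5], and it implies that a simple random process almost never produces a complex string. Realizations of stationary processes are simple as well [6]. Restricted classes of models [7] and time-bounded models [8] have therefore been studied.

Aaronson [9], answering a question of Carroll, conjectured a *first law of complexodynamics*: once the models are computationally restricted, the complexity of a mixing system is small initially, large at intermediate times and small at the end. He left the restriction open, and named quasi-linear time and constant-depth circuits as candidates. His test case was the *coffee automaton*, in which neighbouring cells of coffee and cream are exchanged at random.

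The evidence about this automaton has so far been negative. Aaronson, Carroll and Ouellette [10] reported a numerical maximum in the compressed size of a coarse-grained picture, but withdrew the claim [11]. Li [12] has recently proved that its coarse-grained complexity at thermal resolution vanishes at all times.

We show that the coffee automaton nevertheless obeys the law, with a peak close to the size of the whole system, when the models are restricted to be local. At intermediate times the mixture looks like independent noise on small scales. On large scales, however, the amount of cream fluctuates *less* than noise would, because particles have not had time to travel. We prove that a local model cannot account for both facts unless it records a substantial part of the microscopic state.

The paper is organized as follows.

- Section III defines local ensembles.
- Section IV gives a criterion for an individual string to be complex (Theorem 7). It makes no reference to dynamics.
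- Section V contains the main result, the rise and fall for the coffee automaton (Theorem 9 and Corollary 10). It applies to a wide class of initial patterns.
- Section VI proves a rise to a constant fraction of the volume, followed by a fall, for lattice gases with general local exchange rates (Theorem 13).
- Section VII relates the effect to the depth of the circuits used as models (Theorem 14).

We restrict only the models. Their quality is judged by unrestricted Kolmogorov complexity, as in [3], whereas [9] restricts that side too. We do not settle the conjecture for quasi-linear time.

Two classical ideas underlie the proofs. One is Ginibre's observation that short-range equilibrium systems cannot suppress density fluctuations [13], [14]. Our ensembles *can* suppress them, since hard constraints are allowed, and we bound the description length that this requires. The other is Yau's relative entropy method [15], in the quantitative form of Jara and Menezes [16]. We apply it to a deterministic initial state with a sharp interface.

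## II. Preliminaries and Notation

Strings have length $N=L^2$ and are indexed by the sites of $\Lambda=\{1,\dots,L\}^2$. Distances are taken in the maximum norm. For a nearest-neighbour edge $e=\{u,v\}$, the string $x^e$ is $x$ with $x_u$ and $x_v$ exchanged. We write $\nabla_e\varphi=\varphi(u)-\varphi(v)$ for functions of sites and $\nabla_ef(x)=f(x^e)-f(x)$ for functions of strings.

Entropy $H$ and $\log$ are in base 2. Relative entropy $D(\cdot\|\cdot)$ and $\mathrm{Ent}_\pi f=\mathbf E_\pi f\ln f-\mathbf E_\pi f\,\ln\mathbf E_\pi f$ use natural logarithms. We put
$$\lambda:=\log L$$
and assume that $L$ is large. The letters $c,C$ denote positive constants that may change from line to line.

Prefix complexity is denoted by $K$; see [17]. An *ensemble* $Q$ is a computable distribution on $\{0,1\}^\Lambda$, and $K(Q)$ is the length of a shortest program for its probabilities and its entropy. Put
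$$d_Q(x):=-\log Q(x)-K(x).$$

We need two standard facts. First, if $x\in F$ and $Q(F)\le2^{-k}$, the coding theorem gives
$$K(x)\le K(Q,F,k)-\log Q(x)-k+O(1).\tag{1}$$
Second, let $x$ have law $\mu$. By Kraft's inequality, $d_\mu(x)\le\lambda$ with probability at least $1-1/L$. The positive part of $\ln(\mu/\nu)$ has mean at most $D(\mu\|\nu)+1$. Markov's inequality therefore shows that
$$d_\nu(x)\le C\lambda\,\bigl(1+D(\mu\|\nu)\bigr)\quad\text{with probability at least }1-2/\lambda.\tag{2}$$

## III. Definition of Local Effective Complexity

**Definition 1 (Effective Complexity [3]).** For a set $\mathcal C$ of ensembles and a tolerance $\Delta\ge0$, let $\mathcal E_\Delta(x|\mathcal C)$ be the minimum of $K(Q)$ over all $Q\in\mathcal C$ with
$$-\log Q(x)\le H(Q),\qquad K(Q)+H(Q)\le K(x)+\Delta.$$
The minimum of the empty set is $\infty$.

This is $\mathcal E_{0,\Delta}$ in the notation of [3]. Our upper bounds also hold for a typicality parameter $\delta>0$. Our lower bounds then hold with $\Delta+\delta N$ in place of $\Delta$ in their hypotheses, because they use only the inequality
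$$K(Q)-\log Q(x)\le K(x)+\Delta.\tag{3}$$

There are two customary ways for a theory to be local. Each site may interact with few others, or each site may be correlated with few others. We allow both.

**Definition 2 (Local Ensembles).** Let $b\ge1$ be an integer. An ensemble $Q$ belongs to $\mathcal C_b$ if there is a graph on $\Lambda$ of maximal degree at most $b$ for which one of the following holds.

- *Gibbs case:* $Q(y)$ is proportional to $\prod_A\psi_A(y_A)$, where $A$ runs over the cliques and $\psi_A\ge0$.
- *Dependency case:* $y_A$ and $y_B$ are independent whenever $A$ and $B$ are disjoint and no edge joins them.

The graph need not respect the geometry of $\Lambda$. The interactions may vary from site to site and may be infinitely strong.

**Example 3.** The class $\mathcal C_b$ contains all product ensembles, including the Dirac measures. Hence $\mathcal E_\Delta(x|\mathcal C_b)\le K(x)+C$ for $\Delta\ge C$. It contains the maximum entropy ensembles for observables of range $R$, once $b\ge(2R+1)^2$. It also contains the uniform distribution on any macrostate that is specified by coarse-graining blocks of at most $b$ sites.

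Finally, consider a layered circuit of depth $d$, with fan-in and fan-out at most two, whose inputs are independent coins of arbitrary computable biases. Join two outputs if they depend on a common input. This shows that the output ensemble lies in $\mathcal C_{4^d}$.

All our upper bounds for $\mathcal C_b$ are attained by product ensembles. The results thus hold for every class between the product ensembles and $\mathcal C_b$.

## IV. Basic Properties of Local Effective Complexity

A string that is random for a simple product ensemble should be simple. The only point to check is the typicality condition.

**Lemma 4 (Thermal Strings are Simple).** Let $\nu$ be a product ensemble with parameters in $[N^{-2},1-N^{-2}]$. If $\Delta\ge d_\nu(x)+K(\nu)+C\lambda$, then $\mathcal E_\Delta(x|\mathcal C_b)\le K(\nu)+C\lambda$.

*Proof.* Let $U=-\log\nu$, let $\nu_\beta$ be the product ensemble proportional to $2^{-\beta U}$, and let $u(\beta)$ be the mean of $U$ under $\nu_\beta$. Then
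$$H(\nu_\beta)\le u(\beta),\qquad-\log\nu_\beta(x)-H(\nu_\beta)=\beta\,(U(x)-u(\beta)).$$
The function $u$ is non-increasing and $|u'|\le N^4$. Moreover $u(N)\le\min U+1$, because $\beta u(\beta)-H(\nu_\beta)\le\beta\min U$.

If $U(x)\ge u(0)$, take $\beta=0$. Otherwise take the largest multiple $\beta$ of $N^{-4}$ in $[0,N]$ with $u(\beta)\ge U(x)$. In both cases $-\log\nu_\beta(x)\le H(\nu_\beta)\le U(x)+1$, and $K(\nu_\beta)\le K(\nu)+C\lambda$. ∎

We next describe strings whose large-scale fluctuations are too small to be thermal.

**Definition 5 (Frames and Rigid Strings).** An *$(m,n,s,\kappa)$-frame* consists of

- a product ensemble $\nu$ with parameters $\sigma_u\in(0,1)$;
- functions $\varphi_1,\dots,\varphi_m:\Lambda\to[0,1]$ with disjoint supports of size at most $s$;
- sets $J_j$ of $n$ sites each, on which $\varphi_j=1$ and $\sigma_u(1-\sigma_u)\ge\kappa$;
- real numbers $a_1,\dots,a_m$.

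The set of *$\theta$-rigid* strings is
$$G(\theta):=\Bigl\{y:\ \sum_j(\langle\varphi_j,y\rangle-a_j)^2\le\theta mn\Bigr\}.$$

A local ensemble can produce rigid strings, but only by imposing local regularities that thermal strings almost never have. The next lemma makes this precise. Its first probability is much smaller than its second, and this is what will make the complexity large.

**Lemma 6 (Local Ensembles and Rigidity).** For every $\kappa>0$ there are $\theta,c,C>0$ with the following property. Consider a frame with $n^{3/2}\ge Csb^3$. For every $Q\in\mathcal C_b$ there is a set $F$ such that
$$\nu(F)\le e^{-cmn/b^2},\qquad Q\bigl(G(\theta/b)\setminus F\bigr)\le e^{-cm}.\tag{4}$$

*Proof.* Computability and the shape of $\Lambda$ play no role here. Since $s\ge n$, the hypothesis gives $n\ge C^2b^6$.

*Dependency case.* We prove (4) for the larger set $G(\theta_0)$, where $\theta_0$ depends only on $\kappa$. Write $v\approx u$ for adjacency in the graph of $Q$. Let $J=\bigcup_jJ_j$, let $q_u=\mathbf E_Qy_u$, and let $\epsilon_{uv}$ be the sign of $\mathrm{Cov}_Q(y_u,y_v)$. Define
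$$T_u(y):=(y_u-q_u)^2-2\sum_{v\approx u}\epsilon_{uv}(y_u-\sigma_u)(y_v-q_v),\qquad T:=\sum_{u\in J}T_u.$$
For $u\in J$ we have $\mathbf E_\nu T_u\ge\kappa$, whereas
$$g_u:=\mathbf E_QT_u=\mathrm{Var}_Q\,y_u-2\sum_{v\ne u}|\mathrm{Cov}_Q(y_u,y_v)|\le\tfrac14.$$
Put $F:=\{T\le3\kappa mn/4\}$. Changing one bit changes $T$ by at most $5b$, and the sum over all bits of these maximal changes is at most $5bmn$. The bounded differences inequality gives the bound on $\nu(F)$.

Suppose first that $\mathbf E_QT\le\kappa mn/2$. Split $J$ into at most $4b^3$ classes whose members have mutual graph distance greater than 3. Within a class the $T_u$ are independent under $Q$, and $|T_u|\le3b$. The inequalities of Hölder and Hoeffding give $\mathbf E_Qe^{z(T-\mathbf E_QT)}\le e^{Cz^2b^5mn}$. The complement of $F$ therefore has $Q$-probability at most $e^{-cmn/b^5}\le e^{-m}$.

Suppose now that $\mathbf E_QT>\kappa mn/2$. Call $j$ *good* if $\sum_{u\in J_j}g_u\ge\kappa n/4$. At least $\kappa m$ indices are good. For $\xi\in\{0,\pm1\}^m$ supported on good indices, let
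$$S:=n^{-1/2}\sum_j\xi_j\langle\varphi_j,y\rangle.$$
Split $S$ into its parts inside and outside $J$, and discard the variance of the second part. This gives
$$\mathrm{Var}_QS\ge\frac1n\sum_j\xi_j^2\sum_{u\in J_j}g_u\ge\frac\kappa4\sum_j\xi_j^2.$$

We use a bound of Féray, Méliot and Nikeghbali [18, Ch. 9]. If $p$ variables of modulus at most $A$ have a dependency graph of degree at most $b$, then the $k$-th cumulant of their sum has modulus at most $2^{k-1}k^{k-2}p\,(b+1)^{k-1}A^k$. Here $p\le ms$ and $A=n^{-1/2}$. The cumulant series of $S$ thus has radius of convergence greater than 1, and
$$|\mathbf E_Qe^{iS}|\le\exp\Bigl(-\frac\kappa8\sum_j\xi_j^2+Cmsb^2n^{-3/2}\Bigr).$$

Choose the $\xi_j$ for good $j$ independently, equal to $0,1,-1$ with probabilities $\frac34,\frac18,\frac18$. With $Y_j=n^{-1/2}(\langle\varphi_j,y\rangle-a_j)$,
$$\mathbf E_\xi\,e^{i\sum_j\xi_jY_j}=\prod_{j\text{ good}}\frac{3+\cos Y_j}4\ge\exp\Bigl(-\frac14\sum_jY_j^2\Bigr).$$
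Taking the mean under $Q$, we obtain
$$e^{-\theta_0m/4}\,Q(G(\theta_0))\le\Bigl(\frac{3+e^{-\kappa/8}}4\Bigr)^{\kappa m}e^{Cmsb^2n^{-3/2}}.$$
If $\theta_0$ is small and the constant in the hypothesis is large, then $Q(G(\theta_0))\le e^{-cm}$.

*Gibbs case.* Let $k=\lfloor n/4b\rfloor$. We build an independent set $I$ of the graph by going through $j=1,\dots,m$. If more than $n/2$ sites of $J_j$ are adjacent to sites already chosen, skip $j$. Otherwise choose $k$ mutually non-adjacent sites among the remaining sites of $J_j$. At most $bkm\le mn/4$ sites are ever adjacent to chosen sites. Hence $m'\ge m/2$ indices are not skipped, and $m'k\ge mn/16b$.

Fix a configuration $z$ outside $I$ of positive $Q$-probability. Every clique meets $I$ in at most one site, so $Q(\cdot|z)$ is a product measure. Apply the dependency case on the site set $I$, with $b=1$ and the $(m',k,k,\kappa)$-frame formed by the indicators of the non-empty sets $I\cap J_j$. The contribution of $z$ is absorbed into the $a_j$. This yields a set $F_z$.

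For $\theta=\theta_0/16$, the section of $G(\theta/b)$ at $z$ consists of $\theta_0$-rigid strings of the new frame. Hence $F=\bigcup_z\{z\}\times F_z$ satisfies (4). ∎

**Theorem 7 (Rigid Strings are Complex).** In the setting of Lemma 6, let $G=G(\theta/b)$ and $k_0=K(\nu,G,m,n,b)$. There is $c'>0$, depending only on $\kappa$, such that
$$x\in G,\qquad d_\nu(x)+k_0\le c'mn/b^2,\qquad\Delta+k_0\le c'm$$
together imply
$$\mathcal E_\Delta(x|\mathcal C_b)\ge c'mn/b^2.$$

**Remark.** The theorem remains true if we also admit computable mixtures of up to $e^{cmn/2b^2}$ members of $\mathcal C_b$: take the union of their sets $F$. Random macroscopic fields therefore do not help a local theory, however complicated their joint law.

*Proof.* Let $Q\in\mathcal C_b$ satisfy (3) and $K(Q)<c'mn/b^2$. We may take the constant $c$ in (4) rational. Search for a set $F$ that satisfies (4) strictly after both right-hand sides are doubled. Strict inequalities are semi-decidable, and by Lemma 6 the search halts. Thus $Q$, $\nu$, $G$ and $F$ have a joint description of length $K(Q)+k_0+O(1)$.

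If $x\in F$, then (1) applied to $\nu$ gives
$$d_\nu(x)\ge cmn/b^2-K(Q)-k_0-O(1).$$
If $x\in G\setminus F$, then (1) applied to $Q$, together with (3), gives
$$\Delta\ge cm-k_0-O(1).$$
Both are impossible for small $c'$. The additive constants do no harm, since the hypotheses force $m\ge1/c'$. ∎

## V. Effective Complexity of the Coffee Automaton

Let every edge $e$ of $\Lambda$ perform the exchange $x\mapsto x^e$ at rate one. This is the symmetric exclusion process [19], and the successive states it visits form the interacting automaton of [10]. We write $x(t)$ for the state and $\mu_t$ for its law. The initial string $x(0)$ is fixed and not constant.

Let $\Gamma$ be the initial *interface*, the set of sites that have a neighbour of the other colour. Let $M(r)$ be the largest number of points of $\Gamma$ at mutual distances greater than $r$. Counting volumes shows that
$$M(r)\le M(r')\le C(r/r')^2M(r)\qquad(1\le r'\le r),\tag{5}$$
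and that at most $Cr^2M(r)$ sites lie within distance $r$ of $\Gamma$.

**Definition 8 (Regular Initial States).** Fix a rational $\gamma\in(0,1]$. The state $x(0)$ is *$\gamma$-regular* if $K(x(0))\le\lambda/\gamma$ and, for all $z\in\Gamma$ and all integers $1\le r\le L$, at least $\gamma r^2$ sites of each colour lie within distance $r$ of $z$.

Examples are the half-filled cup, a round drop of cream and a checkerboard.

**Theorem 9 (Rise and Fall).** For every $\gamma$ there is $C$ with the following property. Let $x(0)$ be $\gamma$-regular, let $b,t\ge1$ be integers, and let $\Delta\ge0$. With probability at least $1-C/\lambda$:

(a) If $t\ge C(b\lambda)^7$, and $r:=b\lambda\sqrt t$ satisfies $M(r)\ge C(\Delta+\lambda)$, then
$$\mathcal E_\Delta(x(t)|\mathcal C_b)\ge\frac{r\sqrt t\,M(r)}{Cb^2}.$$

(b) If $\Delta\ge C\lambda^6M(\sqrt t)$, then $\mathcal E_\Delta(x(t)|\mathcal C_b)\le C\lambda$.

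(c) If $t\ge\lambda^3$, then $K(x(t))\le CtM(\sqrt t)$.

For the half-filled cup, $M(r)$ is of order $\max\{1,L/r\}$. Together with Example 3, this gives the following.

**Corollary 10 (The Half-Filled Cup).** Let the upper half of $\Lambda$ be cream and the lower half coffee, and let $\Delta\ge C\lambda^6$. At each integer time $t$, the quantity $\mathcal E=\mathcal E_\Delta(x(t)|\mathcal C_b)$ satisfies, with probability at least $1-C/\lambda$,
$$
\begin{aligned}
&\mathcal E\le C\lambda&&\text{if }t=0,\\
&\frac{L\sqrt t}{Cb^2}\le\mathcal E\le CL\sqrt t&&\text{if }C(b\lambda)^7\le t\le\Bigl(\frac L{Cb\lambda\Delta}\Bigr)^2,\\
&\mathcal E\le C\lambda&&\text{if }t\ge\Bigl(\frac{C\lambda^6L}\Delta\Bigr)^2.
\end{aligned}
$$
In particular, if $b$ and $\Delta$ are $L^{o(1)}$, the peak is $N^{1-o(1)}$.

**Remark.** For fixed $b$, a constant fraction of all the information in the state counts as structure throughout the middle range. The collapse occurs, up to logarithmic factors, when the number $L/\sqrt t$ of diffusion lengths along the interface falls below the tolerance. Applying the corollary at three times shows that a typical run of the discrete automaton is first simple, then complex, and then simple again.

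For the proof, let $\rho_t(u)=\mathbf E\,x_u(t)$. This solves the lattice heat equation, so $\rho_t=P_t\,x(0)$, where $P_t$ is the heat semigroup on $\Lambda$. Put
$$\varepsilon=N^{-2},\qquad\sigma_u=\varepsilon+(1-2\varepsilon)\rho_t(u),\qquad\chi_u=\sigma_u(1-\sigma_u).$$
Let $\nu_t$ be the product ensemble with parameters $\sigma_u$, and abbreviate $M_t=M(\sqrt t)$.

**Lemma 11 (Profile and Correlations).** For real $1\le t\le L^3$:

1. $\min\{\rho_t(u),1-\rho_t(u)\}\le Ce^{-\mathrm{dist}(u,\Gamma)/\sqrt t}$. Both $V_t:=\sum_u\rho_t(u)(1-\rho_t(u))$ and $\mathbf E[-\ln\nu_t(x(t))]$ are at most $CtM_t$.
2. $|\sigma_u-\sigma_v|\le C\lambda t^{-1/2}\chi_u$ for neighbours $u,v$.
3. Distinct sites have non-positive covariance, and $\sum_{e=\{u,v\}}|\mathrm{Cov}(x_u(t),x_v(t))|\le C\lambda M_t$.
4. $\mathrm{Var}\langle\varphi,x(t)\rangle\le t\sum_e(\nabla_e\varphi)^2$ for every $\varphi$.

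*Proof.* The walk on $\Lambda$ is obtained by folding the walk $W_t$ on $\mathbb Z^2$ at the walls. Each coordinate of $W_t$ has the law $q_t(k)=e^{-2t}I_k(2t)$, where $I_k$ is the modified Bessel function. An exponential moment gives $\Pr(|W_t|\ge k\sqrt t)\le Ce^{-k}$.

1. A walk from $u$ that ends on the other colour has moved at least $\mathrm{dist}(u,\Gamma)$, which proves the first bound. The contribution of $u$ to $\mathbf E[-\ln\nu_t]$ is at most $2\sqrt{\rho_t(u)(1-\rho_t(u))}+3\varepsilon$. Now sum, using that at most $Ck^2tM_t$ sites lie within $k\sqrt t$ of $\Gamma$.

2. The recurrence $q_t(k-1)-q_t(k+1)=kq_t(k)/t$ and unimodality give $|q_t(k\pm1)-q_t(k)|\le(|k|+1)q_t(k)/t$. For $g$ with values in $[\varepsilon,1]$, extended to $\mathbb Z^2$ by reflection, it follows that
$$|P_tg(v)-P_tg(u)|\le t^{-1}\mathbf E\bigl[(|W_t|+1)\,g(u+W_t)\bigr]\le C\lambda t^{-1/2}P_tg(u).$$
In the last step, the event $|W_t|>C\lambda\sqrt t$ contributes at most $\varepsilon/\sqrt t$. Apply this to the initial values of $\sigma$ and $1-\sigma$.

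3. As a function of the pair $\{u,v\}$, the covariance evolves by the generator of two exclusion particles, with the source $-(\nabla_e\rho_t)^2$ on each edge $e$. If $p^{(2)}$ denotes the symmetric two-particle kernel, then
$$\mathrm{Cov}(x_u(t),x_v(t))=-\int_0^t\sum_ep^{(2)}_{t-s}(e,\{u,v\})\,(\nabla_e\rho_s)^2\,ds.\tag{6}$$
This proves the well-known negativity [19] for every initial string. For the string with just two particles on $e$, negativity says that $p_s^{(2)}(e,\{u,v\})\le g(u)g(v)$, where $g=P_s1_e$. The two particles are therefore adjacent with probability at most
$$2\sum_ug(u)^2\le8\max_uP_{2s}(u,u)\le C\bigl((1+s)^{-1}+L^{-2}\bigr).$$
The energy $\sum_e(\nabla_e\rho_s)^2$ is non-increasing in $s$, and its integral over $[0,t]$ is $V_t/2$. Sum (6) over edges and split the integral at $t/2$. The result has modulus at most $CV_t(\lambda/t+L^{-2})\le C\lambda M_t$.

4. The process $\langle P_{t-s}\varphi,x(s)\rangle$, $0\le s\le t$, is a martingale. Its predictable quadratic variation grows at rate at most $\sum_e(\nabla_eP_{t-s}\varphi)^2\le\sum_e(\nabla_e\varphi)^2$. ∎

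The next lemma is needed for both the rise and the fall. It says that the true law differs from local equilibrium by only a few bits per diffusion cell.

**Lemma 12 (Distance from Local Equilibrium).** For $1\le t\le L^3$,
$$D(t):=D(\mu_t\|\nu_t)\le C\lambda^5M_t.$$

*Proof.* For $t\le\lambda^2$ this follows from Lemma 11.1, so let $t\ge\lambda^2$. Put
$$f=\mu_t/\nu_t,\qquad I(t)=\sum_e\mathbf E_{\nu_t}(\nabla_e\sqrt f)^2,\qquad\omega_u=(x_u-\sigma_u)/\chi_u.$$

*Entropy production.* The inequality $a\ln(a'/a)\le a'-a-(\sqrt{a'}-\sqrt a)^2$ gives
$$D'\le-I+\mathbf E_{\mu_t}\Bigl[\sum_e\Bigl(\frac{\nu_t(x^e)}{\nu_t(x)}-1\Bigr)-\partial_t\ln\nu_t(x)\Bigr].$$
For $e=\{u,v\}$ we have
$$\frac{\nu_t(x^e)}{\nu_t(x)}=\bigl(1+(\sigma_v-\sigma_u)\omega_u\bigr)\bigl(1+(\sigma_u-\sigma_v)\omega_v\bigr).$$
Since $\sigma$ solves the heat equation, the linear terms cancel against $\partial_t\ln\nu_t$. The bracket equals $-\sum_e(\nabla_e\sigma)^2\omega_u\omega_v$. By Lemma 11.2, Lemma 11.3 and $|\sigma_u-\rho_t(u)|\le\varepsilon$,
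$$D'\le-I+C\lambda^3M_t/t.\tag{7}$$

*Equilibration within blocks.* Let $R=\min\{L,\lfloor\sqrt t/\lambda\rfloor\}$, and partition $\Lambda$ into rectangles with sides in $[R,2R)$. Let $Z=(Z_B)$ list the particle numbers of these blocks. By Lemma 11.2, the function $\ln(\sigma_u/(1-\sigma_u))$ changes by at most $C/R$ along an edge. Moreover, $\sigma_u$ and $1-\sigma_u$ each vary by a bounded factor within a block.

Given $Z$, the blocks are independent under $\nu_t$. The chain rule, subadditivity of $\mathrm{Ent}$ over independent coordinates, and Lemma 15 in the Appendix give
$$D\le\sum_B\mathbf E_{\mu_t}[-\ln\nu_t(Z_B)]+CR^2\lambda I.\tag{8}$$
The last term is at most $tI/2$ for large $L$.

*The particle numbers.* Blocks at distance more than $C\lambda\sqrt t$ from $\Gamma$ contribute $O(1)$ in total to the sum in (8), by the sitewise bound in the proof of Lemma 11.1. At most $C\lambda^4M_t$ blocks remain. For such a block put $a=\sum_B\sigma_u$ and $X=\sum_B\chi_u$. We claim that
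$$-\ln\nu_t(Z_B=k)\le\ln(|B|+1)+C(k-a)^2/X.\tag{9}$$

Let $\nu_B$ be the marginal on $B$, and let $\nu^*$ be its exponential tilt under which $Z_B$ has mean $k$ (a Dirac measure if $k=0$ or $k=|B|$). Then
$$\nu_B(Z_B=k)=\nu^*(Z_B=k)\,e^{-D(\nu^*\|\nu_B)}.$$
An integer mean of a sum of independent bits is a mode [20], so the first factor is at least $1/(|B|+1)$. The tilt minimizes relative entropy among all laws with mean $k$. If $k\le a$, compare it with the product measure with parameters $\sigma_uk/a$:
$$D(\nu^*\|\nu_B)\le\frac{(k-a)^2}{a^2}\sum_B\frac{\sigma_u^2}{\chi_u}\le C\,\frac{(k-a)^2}X.$$
If $k>a$, exchange the colours. This proves (9).

By negative correlation, $\mathbf E_{\mu_t}(Z_B-a)^2\le X+(|B|\varepsilon)^2\le3X$. Each remaining block thus contributes at most $C\lambda$, and (8) becomes
$$D\le C\lambda^5M_t+tI/2.$$

*Integration.* With (7), this yields $(t^2D)'\le C\lambda^5tM_t$. By (5), $sM_s\le CtM_t$ for $1\le s\le t$. Integrating from $\lambda^2$, where $D(\lambda^2)\le C\lambda^2M_{\lambda^2}\le CtM_t$, proves the lemma. ∎

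*Proof of Theorem 9.* For integer $t\le L^3$ we have $K(\nu_t)\le C\lambda$. By (2) and Lemma 12, with probability at least $1-2/\lambda$,
$$d_{\nu_t}(x(t))\le C\lambda^6M_t.\tag{10}$$

(b) For $t\le L^3$, combine (10) with Lemma 4. For larger $t$, use the stationary product ensemble $\nu_\infty$. The profile at time $L^3$ is constant up to $Le^{-cL}$, so $D(\mu_{L^3}\|\nu_\infty)\le D(L^3)+1$. Relative entropy with respect to a stationary law does not increase, and the same argument applies.

(c) We may assume $t\le L^2$. We have $K(x)\le-\log\nu_t(x)+C\lambda$. The right-hand side is affine in $x$, with coefficients $O(\lambda)$ and mean at most $CtM_t$. Negative correlation and conservation of particle number give $\sum_{u,v}|\mathrm{Cov}(x_u,x_v)|=2V_t$. Its variance is therefore at most $C\lambda^2tM_t$, and Chebyshev's inequality applies.

(a) We construct a frame. Let $\ell=\lceil\sqrt t\rceil$ and $R=\lceil C_1r\rceil$, where $C_1$ is fixed below and the constant of the theorem is chosen after it. Choose $m=M(6R)$ points $z_j\in\Gamma$ at mutual distances greater than $6R$. By (5), $m$ is of order $M(r)$. In particular $m\ge2$, so $6R<L$. Define
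$$\varphi_j(u)=\min\bigl\{1,\max\{0,\,3-|u-z_j|/R\}\bigr\}.$$
The supports are disjoint and have size at most $s=36R^2$, and $\sum_e(\nabla_e\varphi_j)^2\le C$.

A site $u$ within distance $\ell$ of $\Gamma$ has at least $\gamma\ell^2$ sites of each colour within distance $2\ell$. By the local limit theorem, the walk from $u$ ends at each of them with probability at least $c/t$. Hence $\chi_u\ge\kappa$ for some $\kappa=\kappa(\gamma)>0$.

There are many such sites near $z_j$. In the box of radius $R$ about $z_j$, at least $\sqrt\gamma R$ rows or at least $\sqrt\gamma R$ columns contain both colours. Otherwise the monochromatic rows and columns, which cross each other, would share one colour, and the other colour would occupy fewer than $\gamma R^2$ sites. Each such row or column contains a point of $\Gamma$, and hence $\ell$ sites within distance $\ell$ of that point. This provides a set $J_j$ of $n=\lceil\sqrt\gamma R\rceil\ell$ sites on which $\varphi_j=1$ and $\chi_u\ge\kappa$.

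Compute integers $a_j$ within 1 of $\langle\varphi_j,\rho_t\rangle$. All choices can be made algorithmically, so $k_0\le C\lambda$. By Lemma 11.4 and Markov's inequality, with probability at least $1-1/\lambda$,
$$\sum_j(\langle\varphi_j,x(t)\rangle-a_j)^2\le C\lambda mt\le\theta mn/b.$$
The last step holds for large $C_1$, because $n\ge\sqrt\gamma\,C_1b\lambda t$. Thus $x(t)\in G(\theta/b)$.

It remains to check the numerical hypotheses of Theorem 7. The condition $n^{3/2}\ge Csb^3$ follows from $t\ge Cb^7\lambda$. By (5) and (10), $d_{\nu_t}(x(t))\le Cb^2\lambda^8m$, which is a small multiple of $mn/b^2$ once $t\ge Cb^3\lambda^7$. Finally, $\Delta+k_0\le c'm$ by assumption. Since $mn\ge c\,r\sqrt t\,M(r)$, Theorem 7 gives (a). ∎

## VI. Effective Complexity of General Lattice Gases

The coffee automaton has closed equations for its correlations. We now show that the rise and fall does not depend on this.

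Let edge $e$ exchange at a rational rate $\alpha_e(x)\in[\gamma,1/\gamma]$, computed by a fixed algorithm. Assume that $\alpha_e(x)=\alpha_e(x^e)$, and that $\alpha_e(x)$ depends only on the sites within distance $1/\gamma$ of $e$. Let $x(0)$ be the periodic repetition of a fixed square tile that contains both colours and whose side divides $L$.

**Theorem 13 (Rise and Fall for Lattice Gases).** There is $C$, depending only on the rates and the tile, such that at each integer time $t$, with probability at least $1-C/\lambda$:

(a) If $(b\lambda)^C\le t\le L^{1/C}$ and $\Delta\le N/t^C$, then $\mathcal E_\Delta(x(t)|\mathcal C_b)\ge N/(Cb^2)$.

(b) If $t=0$ or $t\ge L^3$, and $\Delta\ge C\lambda$, then $\mathcal E_\Delta(x(t)|\mathcal C_b)\le C\lambda$.

*Proof.* We use Yau's inequality [21]. If $\pi$ is uniform on the configurations of an $R\times R$ square with a given number of particles, then
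$$\mathrm{Ent}_\pi f\le CR^2\sum_e\mathbf E_\pi(\nabla_e\sqrt f)^2,\tag{11}$$
with an absolute constant. Let $p$ be the density of the tile and $\nu$ the product ensemble of density $p$. Put
$$h=\frac1ND(\mu_t\|\nu),\qquad\iota=\frac1N\sum_e\sum_x(\nabla_e\sqrt{\mu_t}(x))^2.$$
Reversibility gives $h'\le-2\gamma\iota$.

(b) The case $t=0$ is Example 3. Taking $R=L$ in (11) gives
$$D(\mu_t\|\pi)\le Ne^{-ct/L^2}.\tag{12}$$
For $t\ge L^3$, the law $\mu_t$ is therefore within $1/L$ of $\pi$ in total variation. Since $\nu\ge\pi/(N+1)$, we have $d_\nu(x(t))\le C\lambda$ with probability at least $1-2/L$. Lemma 4 applies.

(a) We first show that $h$ decays polynomially. We compare entropy, its dissipation and an $H^{-1}$ distance, in the manner of [22]. Let $g$ solve the discrete Poisson equation on $\Lambda$ with source $x-p$, and put
$$\Psi(x)=\sum_e(\nabla_eg)^2,\qquad w^2=\lambda+\mathbf E\Psi(x(t))/N.$$
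The quantity $\Psi$ is the least energy of a flow with divergence $x-p$. Routing the flow within each tile shows that $w(0)^2\le C\lambda$.

An edge has effective resistance at most 1, so $|\nabla_e\Psi|\le2|\nabla_eg|+1$. Apply the Cauchy–Schwarz inequality to
$$\frac d{dt}\mathbf E\Psi=-\frac12\sum_{e,x}\alpha_e(x)\,\nabla_e\mu_t(x)\,\nabla_e\Psi(x).$$
This gives $w'\le C\sqrt\iota$. As $h(0)\le C$, it follows that $w\le C(\sqrt\lambda+\sqrt t)$.

For $1\le R\le L^{1/3}$, partition $\Lambda$ along a shifted grid into $R\times R$ squares and at most $4RL$ single sites. For a square $B$, the number $Z_B-pR^2$ is the flux of $\nabla g$ through at most $4R$ edges. An edge crosses the grid for a fraction $1/R$ of the shifts. Some shift therefore has $\sum_B\mathbf E(Z_B-pR^2)^2\le8\,\mathbf E\Psi$. Arguing as in (8) and (9), with (11) in place of Lemma 15, we get
$$h\le C_0\,(R^2\iota+w^2/R^2).$$

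As long as $t\le L^{1/4}$ and $h\ge L^{-1/4}$, we may choose $R=\lceil w\sqrt{2C_0/h}\,\rceil$. This yields $h\le Cw\sqrt\iota$. For a small constant $a>0$,
$$(hw^a)'\le w^a(-2\gamma\iota+aC\iota)\le0.$$
Hence $w\le C\sqrt\lambda\,h^{-1/a}$, and so $h'\le-ch^2/w^2\le-c\lambda^{-1}h^{2+2/a}$. Integrating gives
$$h(t)\le(C\lambda/t)^{a/(a+2)}\qquad(1\le t\le L^{1/4}),$$
a bound that also holds once $h$ has dropped below $L^{-1/4}$. By (2), in the range of (a) we have $d_\nu(x(t))=o(N/b^2)$ with probability at least $1-2/\lambda$.

We next establish rigidity. Construct the process from independent Poisson clocks of rate $1/\gamma$ on the edges, with independent marks that decide which exchanges are accepted. The net current $\mathcal J_e$ through $e$ up to time $t$ has fourth moment at most $Ct^4$. The expected number of chains of $k$ successive rings that can carry influence to $e$ is at most $(Ct)^k/k!$. Except with probability $e^{-t}$, the current $\mathcal J_e$ thus agrees with the current obtained by switching off all clocks farther than $Ct$ from $e$.

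Covariances of currents are therefore at most $Ct^2$. Beyond distance $3Ct$ they are at most $L^{-10}$, since $t\ge\lambda^2$.

Use the functions $\varphi_j$ of Section V with $R=t^3$, centred on a grid of $m\ge cN/R^2$ points. Take $n=R^2$, $s=36R^2$, and integers $a_j$ within 1 of $\mathbf E\langle\varphi_j,x(t)\rangle$. Since $\langle\varphi_j,x(t)-x(0)\rangle=\sum_e\mathcal J_e\nabla_e\varphi_j$, each of these statistics has variance at most $Ct^4$. With probability at least $1-1/\lambda$, their squared deviations sum to at most $C\lambda mt^4\le\theta mn/b$. All hypotheses of Theorem 7 now hold, with $k_0\le C\lambda$ and $mn\ge cN$. ∎

## VII. Effective Complexity and Circuit Depth

In [3], large effective complexity forces an enormous running time. For the coffee automaton, the relevant resource is the parallel running time of the model, and the relevant scale is polylogarithmic. Let $\mathcal D_d$ be the class of ensembles produced by the circuits of Example 3 with depth at most $d$.

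**Theorem 14 (Effective Complexity and Depth).** Consider the half-filled cup, with $C\lambda^6\le\Delta\le L^{o(1)}$. If $d=o(\log L)$, then with probability tending to one, $\mathcal E_\Delta(x(t)|\mathcal D_d)$ rises from $O(\log L)$ to $N^{1-o(1)}$ and returns to $O(\log L)$. If $d\ge C\log^2L$, then at every integer time it is $O(\log L)$ with probability $1-O(1/L)$, and circuits of polynomial size suffice.

**Remark.** The second statement is a parallel version of the observation in [10] that unconstrained complexity stays small.

*Proof.* The first statement is Corollary 10 with $b=4^d$.

For the second, (12) allows us to simulate only up to time $\min\{t,L^3\}$. The state is obtained by applying a Poisson number of uniformly chosen edge transpositions to $x(0)$. Truncate this number at $L^6$, and draw it and the edges from coins with sufficient precision. Multiply the permutation matrices along a binary tree. The tree has $O(\lambda)$ levels, and each level takes depth $O(\lambda)$, including the copying of wires. We obtain an ensemble $Q$ with $K(Q)\le C\lambda$ that is within $1/L$ of $\mu_t$ in total variation. With probability $1-O(1/L)$, the string $x=x(t)$ satisfies
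$$-\log Q(x)\le1-\log\mu_t(x)\le K(x)+\lambda+1.$$

It remains to adjust the entropy. Let $j=K(x)+\lceil3\lambda\rceil+2$. If $j>N$, use the uniform ensemble. Otherwise let $U_j$ be uniform on the strings that vanish after position $j$, and put $Q'=N^{-1}Q+(1-N^{-1})U_j$. Then
$$-\log Q'(x)\le j-1\le H(Q')\le j+2,\qquad K(Q')\le C\lambda.$$
Forming the mixture adds depth $O(\lambda)$. ∎

## VIII. Conclusions

With a locality constraint, effective complexity becomes large in standard models of statistical mechanics, and it follows the course that Carroll and Aaronson anticipated. The structure it detects does not show in a coarse-grained picture. Fluctuations below the thermal level make the measure of [12] vanish, and the same suppression forces every good local theory to be long.

Several questions remain. We have not optimized the dependence on $b$ or the logarithmic factors in the collapse time. Theorem 14 leaves a gap between depth $\log L$ and depth $\log^2L$. Finally, one may take as models all samplers that run in quasi-linear time. Whether the coffee automaton ever becomes complex for that class, at logarithmic tolerance, is still open.

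## Appendix: A Weighted Logarithmic Sobolev Inequality

**Lemma 15.** Let $B$ be a rectangle with $n$ sites and sides less than $2R$. Let $a_u>0$ satisfy $|\ln a_u-\ln a_v|\le A/R$ for neighbours $u,v$. Let $\pi(S)$ be proportional to $\prod_{u\in S}a_u$ on the $k$-element subsets of $B$. Then
$$\mathrm{Ent}_\pi f\le C_AR^2\ln(2n)\sum_{e\subset B}\mathbf E_\pi(\nabla_e\sqrt f)^2.$$

*Proof.* Exchanging the colours if necessary, assume $1\le k\le n/2$. The generating polynomial of $\pi$ is an elementary symmetric polynomial in rescaled variables, so $\pi$ is strongly log-concave. For such measures, Cryan, Guo and Mousa [23] prove that deleting a uniformly random element of $S$ contracts relative entropy by the factor $1-1/k$. If $T$ denotes the remaining set, the chain rule gives
$$\mathrm{Ent}_\pi f\le k\,\mathbf E_T\,\mathrm{Ent}_{\pi(\cdot|T)}f.$$

Given $T$, each of the $n-k+1$ possible missing elements has probability of order $1/n$. Every distribution $p$ on a finite set satisfies $\mathrm{Ent}_pf\le C\ln(2/\min p)\,\mathrm{Var}_p\sqrt f$ by [24, Thm. A.1]. The pair $(T,u)$ has probability $\pi(T\cup\{u\})/k$. Therefore
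$$\mathrm{Ent}_\pi f\le\frac{C\ln(2n)}n\sum_{u,v\in B}\mathbf E_\pi\bigl(\sqrt{f(x^{uv})}-\sqrt{f(x)}\bigr)^2,$$
where $x^{uv}$ is $x$ with the sites $u$ and $v$ exchanged.

Join $u$ to $v$ by a horizontal segment followed by a vertical one. Their exchange is a product of at most $8R$ edge exchanges, going along this path and back. At every intermediate stage, the contents of all but two sites of the path have moved by at most one step. Each stage is thus a bijection that changes $\pi$-weights by a factor bounded in terms of $A$.

By the Cauchy–Schwarz inequality, the term for $u,v$ is at most $CR\sum_e\mathbf E_\pi(\nabla_e\sqrt f)^2$, with the sum taken over the path. Every edge lies on at most $CRn$ paths, and the claim follows. ∎

## References

[1] M. Gell-Mann and S. Lloyd, "Information measures, effective complexity, and total information," *Complexity* 2, 1996.

[2] M. Gell-Mann and S. Lloyd, "Effective complexity," in *Nonextensive Entropy*, Oxford University Press, 2004.

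[3] N. Ay, M. Müller and A. Szkoła, "Effective complexity and its relation to logical depth," *IEEE Trans. Inf. Theory* 56, 2010.

[4] L. Antunes, B. Bauwens, A. Souto and A. Teixeira, "Sophistication vs logical depth," *Theory Comput. Syst.* 60, 2017.

[5] N. Vereshchagin and A. Shen, "Algorithmic statistics: forty years later," arXiv:1607.08077.

[6] N. Ay, M. Müller and A. Szkoła, "Effective complexity of stationary process realizations," *Entropy* 13, 2011.

[7] N. Vereshchagin and P. Vitányi, "Rate distortion and denoising of individual data using Kolmogorov complexity," *IEEE Trans. Inf. Theory* 56, 2010.

[8] M. Finzi, S. Qiu, Y. Jiang, P. Izmailov, J. Z. Kolter and A. G. Wilson, "From entropy to epiplexity," arXiv:2601.03220.

[9] S. Aaronson, "The first law of complexodynamics," *Shtetl-Optimized*, 2011.

[10] S. Aaronson, S. M. Carroll and L. Ouellette, "Quantifying the rise and fall of complexity in closed systems: the coffee automaton," arXiv:1405.6903.

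[11] S. Aaronson, update of 3 June 2014 to the announcement of [10], *Shtetl-Optimized*.

[12] Y. Li, "Rise and fall of complexity at thermal resolution," arXiv:2612.09425.

[13] J. Ginibre, "Rigorous lower bound on the compressibility of a classical system," *Phys. Lett. A* 24, 1967.

[14] D. Dereudre and D. Flimmel, "Non-hyperuniformity of Gibbs point processes with short-range interactions," *J. Appl. Probab.* 61, 2024.

[15] H.-T. Yau, "Relative entropy and hydrodynamics of Ginzburg–Landau models," *Lett. Math. Phys.* 22, 1991.

[16] M. Jara and O. Menezes, "Non-equilibrium fluctuations of interacting particle systems," arXiv:1810.09526.

[17] M. Li and P. Vitányi, *An Introduction to Kolmogorov Complexity and Its Applications*, 3rd ed., Springer, 2008.

[18] V. Féray, P.-L. Méliot and A. Nikeghbali, *Mod-φ Convergence: Normality Zones and Precise Deviations*, Springer, 2016.

[19] T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.

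[20] J. N. Darroch, "On the distribution of the number of successes in independent trials," *Ann. Math. Statist.* 35, 1964.

[21] H.-T. Yau, "Logarithmic Sobolev inequality for generalized simple exclusion processes," *Probab. Theory Relat. Fields* 109, 1997.

[22] F. Otto and M. G. Westdickenberg, "Relaxation to equilibrium in the one-dimensional Cahn–Hilliard equation," *SIAM J. Math. Anal.* 46, 2014.

[23] M. Cryan, H. Guo and G. Mousa, "Modified log-Sobolev inequalities for strongly log-concave distributions," *Ann. Probab.* 49, 2021.

[24] P. Diaconis and L. Saloff-Coste, "Logarithmic Sobolev inequalities for finite Markov chains," *Ann. Appl. Probab.* 6, 1996.
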